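\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Lag}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\Large\bf Large Deviation Principle for Multi-Scale Locally Monotone SPDEs in All Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{145mm}
{\bf Abstract.} We study slow-fast SPDEs in the variational framework, with noise intensity $\epsilon$ in the slow equation and time scale $\alpha$ in the fast one. Hong, Li and Liu proved a large deviation principle for the slow component when $\alpha/\epsilon\to0$. We prove it whenever $\alpha\to0$ and $\alpha/\epsilon\to\lambda\in[0,\infty]$, with no further assumption in their setting. The rate function is the action of an explicit effective Hamiltonian. The theorem also allows both diffusion coefficients to depend on both components. For $\lambda>0$ this extension uses two structural conditions, and we show by counterexamples that neither can be deleted. No compact embedding and no nondegeneracy of the noise are required.

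\vspace{3mm}{\bf Keywords:} SPDE; Multi-scale; Large deviation principle; Local monotonicity; Effective Hamiltonian.
\end{minipage}
\end{center}

\section{Introduction}

The large deviation principle (LDP) describes, on the exponential scale, how unlikely it is that a random system leaves its typical behaviour. In a system with two time scales such a deviation has two possible causes. The small noise may push the slow component, or the fast component may stay away from equilibrium for a long time. This paper treats both causes together for the stochastic evolution equations
\begin{equation}\label{sys}
\left\{\begin{aligned}
&dX^\epsilon_t=\big[A(X^\epsilon_t)+F_1(X^\epsilon_t,Y^\epsilon_t)\big]dt+\sqrt\epsilon\,G_1(X^\epsilon_t,Y^\epsilon_t)dW_t,\\
&dY^\epsilon_t=\frac1\alpha F_2(X^\epsilon_t,Y^\epsilon_t)dt+\frac1{\sqrt\alpha}G_2(X^\epsilon_t,Y^\epsilon_t)dW_t,\\
&X^\epsilon_0=x_0,\quad Y^\epsilon_0=y_0,
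\end{aligned}\right.
\end{equation}
where $\alpha=\alpha(\epsilon)\to0$, $A$ is locally monotone and the fast equation is strictly monotone. The first cause has a cost of order $1/\epsilon$ and the second a cost of order $1/\alpha$. There are thus three regimes, according to whether $\lambda=\lim\alpha/\epsilon$ is zero, positive and finite, or infinite.

In finite dimensions, large deviations in averaging go back to Freidlin \cite{Fr}, who expressed the rate function through a limiting logarithmic moment generating function. Coupled diffusions with nondegenerate fast noise were treated by Veretennikov \cite{Ve}, Spiliopoulos \cite{Sp} and Puhalskii \cite{Pu}, among others. Budhiraja, Dupuis and Ganguly \cite{BDG} allowed a degenerate slow noise in a finite-state fast environment.

For SPDEs the general theory concerns $\lambda=0$. Hu, Salins and Spiliopoulos \cite{HSS} considered reaction-diffusion systems and left the other regimes for future work. When the slow diffusion coefficient depends on the fast variable, their lower bound needs one space dimension and nondegeneracy. Sun, Wang, Xu and Yang \cite{SWXY} treated the Burgers equation. Hong, Li and Liu \cite{HLL} reached quasilinear equations through the variational framework, for $G_1=G_1(x)$ and constant $G_2$, without compact embeddings. Hong, Liu and Yang \cite{HLY} allowed fully local monotone $A$ and multiplicative fast noise, assuming compact embeddings and $G_1=G_1(x)$. They record the regimes $\lambda>0$ as an open problem, the obstacle being that the control changes the long-time statistics of the fast equation. In a different direction, Wang, Roberts and Duan \cite{WRD} considered a one-dimensional reaction-diffusion system with no noise in the slow equation. They stated an LDP with a quadratic action, under a uniform positivity assumption on the covariance of the fluctuations.

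We prove the LDP for every $\lambda\in[0,\infty]$ (Theorem \ref{main}). In the setting of \cite{HLL}, the condition $\alpha/\epsilon\to0$ is removed and nothing is added (Corollary \ref{cor}). For $\lambda=0$ the theorem covers fully coupled, possibly degenerate noise in both equations. For $\lambda>0$ we need two conditions on the dependence of the noise on $y$. Roughly, the range of $G_2(x,y)$ should not depend on $y$, and, if $\lambda<\infty$, $G_1$ should grow sublinearly in $y$. Theorem \ref{sharp} shows that the result is false if either condition is deleted. Without the first there may be no LDP with any rate function.

The proof uses the variational representation of Budhiraja and Dupuis \cite{BD} and a form of Khasminskii's time discretization \cite{K}. The use of time discretization in place of compact embeddings follows \cite{CM,HLL}. The new point is the description of the controlled fast motion. We do not use invariant measures or feedback controls in the limit problem. We restart the fast equation on short blocks and regard the control on each block as a functional of the noise. For a fixed functional the fast equation remains contractive, so the averaged drift is Lipschitz in the slow variable, with a constant bounded by the energy of the control. The limiting control system is then well posed, which gives the lower bound. Girsanov's theorem shows that the averaged drifts of bounded controls form relatively compact sets, which gives tightness.

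Section 2 contains the hypotheses and main results. Section 3 gives examples and counterexamples. Section 4 studies the frozen, skeleton and controlled equations, and Section 5 proves the LDP.

\section{Main Results}

\subsection{Mathematical framework}

Let $V_i\subset H_i\subset V_i^*$, $i=1,2$, be Gelfand triples, with $H_i$ a separable Hilbert space and $V_i$ a separable reflexive Banach space. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, defined on the canonical space with its augmented filtration $(\mathscr F_t)$. We write $|\cdot|$ for the norms of $H_1,H_2,U$, $\|\cdot\|$ for Hilbert--Schmidt norms, and $\la\cdot,\cdot\ra$ for inner products and dualities. Time integrals without limits are over $[0,T]$. The maps
\begin{gather*}
A:V_1\to V_1^*,\qquad F_1:H_1\times H_2\to H_1,\qquad F_2:H_1\times V_2\to V_2^*,\\
G_i:H_1\times H_2\to L_2(U,H_i)
\end{gather*}
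are measurable, and $(x_0,y_0)\in H_1\times H_2$ is fixed.

\begin{hypothesis}\label{h1}
There are $\gamma>1$, $\theta_1,C>0$ and $\theta,\beta_1\ge0$ such that, with $\rho(x)=C(1+\|x\|_{V_1}^\gamma)(1+|x|^{\beta_1})$, the following hold for $x,x',x''\in V_1$.
\begin{enumerate}
\item[(A1)] The map $s\mapsto\la A(x+sx'),x''\ra$ is continuous.
\item[(A2)] $2\la A(x)-A(x'),x-x'\ra\le-\theta\|x-x'\|_{V_1}^\gamma+(\rho(x)+\rho(x'))|x-x'|^2$.
\item[(A3)] $2\la A(x),x\ra\le-\theta_1\|x\|_{V_1}^\gamma+C(1+|x|^2)$ and $\|A(x)\|_{V_1^*}^{\gamma/(\gamma-1)}\le\rho(x)$.
\item[(A4)] $F_1$ and $G_1$ are Lipschitz on $H_1\times H_2$.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{h2}
There are $\gamma_2>1$, $\kappa,\theta_2,C>0$ and $\beta_2\ge0$ such that the following hold for $x,x'\in H_1$ and $y,y',y''\in V_2$.
\begin{enumerate}
\item[(H1)] The map $s\mapsto\la F_2(x+sx',y+sy'),y''\ra$ is continuous.
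\item[(H2)] $2\la F_2(x,y)-F_2(x',y'),y-y'\ra+\|G_2(x,y)-G_2(x',y')\|^2\le-\kappa|y-y'|^2+C|x-x'|^2$.
\item[(H3)] $2\la F_2(x,y),y\ra\le-\theta_2\|y\|_{V_2}^{\gamma_2}+C(1+|x|^2+|y|^2)$ and
\[\|F_2(x,y)\|_{V_2^*}^{\gamma_2/(\gamma_2-1)}\le C(1+\|y\|_{V_2}^{\gamma_2})(1+|y|^{\beta_2})+C|x|^2.\]
\item[(H4)] $G_2$ is Lipschitz on $H_1\times H_2$ and $\|G_2(x,y)\|\le C(1+|x|)$.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{h3}
As $\epsilon\to0$, we have $\alpha\to0$ and $\alpha/\epsilon\to\lambda\in[0,\infty]$. Moreover:
\begin{enumerate}
\item[(R1)] If $\lambda>0$, there is a Lipschitz map $\Lambda:H_1\times H_2\to L(U)$, with $\Lambda$ and $\Lambda^{-1}$ uniformly bounded, such that $Q(x):=G_2(x,y)\Lambda(x,y)$ does not depend on $y$, and $Q$ and $G_1\Lambda$ are Lipschitz in operator norm.
\item[(R2)] If $0<\lambda<\infty$, then for every $\sigma>0$ there is $C_\sigma$ with $\|G_1(x,y)\|\le C_\sigma(1+|x|)+\sigma|y|$.
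\end{enumerate}
\end{hypothesis}

Condition (R1) holds with $\Lambda=\mathrm{Id}$ if $G_2$ does not depend on $y$. Condition (R2) holds if $G_1$ does not depend on $y$, or is bounded. For $\lambda=0$ we put $\Lambda=\mathrm{Id}$ and $Q=0$.

For $g\in L^1:=L^1([0,T];H_1)$ consider the equation
\begin{equation}\label{det}
f_t=x_0+\int_0^t\big[A(f_s)+g_s\big]ds,\qquad f\in C([0,T];H_1)\cap L^\gamma([0,T];V_1).
\end{equation}
Our arguments do not depend on how solutions are constructed, so we state well-posedness separately.
\begin{enumerate}
\item[(W)] For all $\epsilon,\alpha>0$, system (\ref{sys}) has a pathwise unique, probabilistically strong variational solution. Equation (\ref{det}) has a solution for every bounded $g$.
\end{enumerate}

\begin{Rem}\label{rW}
Condition (W) holds in the setting of \cite{HLL}, by Lemma 2.1 there and \cite[Theorem 5.1.3]{LR}; see also \cite{LRSX}. For fully local monotone $A$ with compact embeddings, see \cite{RSZ} and \cite[Lemma 2.2 and its context]{HLY}. If $\rho(x)$ can be omitted from (A2) and $\gamma=\gamma_2$, then (W) follows for fully coupled coefficients from \cite[Theorem 5.1.3]{LR}, applied on the product triple. A dependence of $G_1$ on $y$ only adds a Lipschitz term to the Galerkin arguments in these references.
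\end{Rem}

Let $\mathscr E=C([0,T];H_1)$ if $\theta=0$, and $\mathscr E=C([0,T];H_1)\cap L^\gamma([0,T];V_1)$ if $\theta>0$. Let $d$ be the metric given by the natural norm. We set
\[\eta=\epsilon+\alpha,\qquad a=\lim\frac\epsilon\eta=\frac1{1+\lambda},\qquad b=\lim\frac\alpha\eta=1-a.\]
The family $X^\epsilon$ satisfies the LDP with speed $\eta$ and rate function $I$ if, for open $O$ and closed $F$,
\[\liminf_{\epsilon\to0}\eta\log\PP(X^\epsilon\in O)\ge-\inf_OI,\qquad\limsup_{\epsilon\to0}\eta\log\PP(X^\epsilon\in F)\le-\inf_FI.\]
If $I$ is good, that is, has compact level sets, this is equivalent to the Laplace principle \cite{DE}:
\begin{equation}\label{laplace}
\lim_{\epsilon\to0}-\eta\log\E e^{-h(X^\epsilon)/\eta}=\inf_{\mathscr E}(h+I)\qquad\text{for all }h\in C_b(\mathscr E).
\end{equation}

Let $\mathcal A_M$ be the set of progressively measurable $U$-valued $\phi$ with $\int|\phi|^2dt\le M$ a.s. We use the following representation \cite[Theorem 3.6]{BD}. For every bounded measurable $\Xi$,
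\begin{equation}\label{BD}
-\log\E e^{-\Xi(W)}=\inf_{\phi\in\bigcup_M\mathcal A_M}\E\Big[\frac12\int|\phi|^2dt+\Xi\Big(W+\int_0^\cdot\phi\,ds\Big)\Big].
\end{equation}

\subsection{Main results}

For $x\in H_1$ let $Y^x$ solve the frozen equation
\begin{equation}\label{frozen}
dY^x_s=F_2(x,Y^x_s)ds+G_2(x,Y^x_s)dW_s,\qquad Y^x_0=0.
\end{equation}
By (H2) and (H3) it has a unique invariant measure $\mu^x$, and the law of $Y^x_s$ converges to $\mu^x$ in the quadratic Wasserstein distance (cf.\ \cite[Theorem 4.3.9]{LR}). For $x,p\in H_1$ define, if $\lambda=0$,
\begin{equation}\label{H0}
\Ham(x,p)=\int_{H_2}\Big[\la p,F_1(x,y)\ra+\frac12|G_1(x,y)^*p|^2\Big]\mu^x(dy),
\end{equation}
and, if $0<\lambda\le\infty$,
\begin{equation}\label{H1}
\Ham(x,p)=\lim_{R\to\infty}\frac1{bR}\log\E\exp\Big\{b\int_0^R\la p,F_1(x,Y^x_s)\ra ds+\sqrt{ab}\int_0^R\la p,G_1(x,Y^x_s)dW_s\ra\Big\}.
\end{equation}
Put $\Lag(x,z)=\sup_{p\in H_1}\{\la p,z\ra-\Ham(x,p)\}$. If $f$ solves (\ref{det}) for some $g\in L^1$, so that $g=\dot f-A(f)$, let
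\begin{equation}\label{rate}
I_\lambda(f)=\int_0^T\Lag\big(f_t,\dot f_t-A(f_t)\big)dt.
\end{equation}
Otherwise let $I_\lambda(f)=\infty$.

\begin{theorem}\label{main}
Assume Hypotheses \ref{h1}--\ref{h3} and (W). Then $\Ham$ is well defined, finite and continuous, and $X^\epsilon$ satisfies the LDP on $\mathscr E$ with speed $\epsilon+\alpha$ and good rate function $I_\lambda$.
\end{theorem}

In \cite{HLL}, $G_2$ is constant and $G_1=G_1(x)$. Hence (R1), (R2) and (W) hold automatically.

\begin{corollary}\label{cor}
In Theorems 2.1 and 2.2 of \cite{HLL}, replace the condition $\alpha/\epsilon\to0$ by $\alpha/\epsilon\to\lambda\in[0,\infty]$. Then the LDP holds on the same path spaces, with speed $\epsilon+\alpha$ and good rate function $I_\lambda$.
\end{corollary}

\begin{Rem}
For $\lambda=0$ the speed is equivalent to $\epsilon$, and
\[\Lag(x,z)=\tfrac12\big|\mathcal Q(x)^{-1/2}(z-\bar F_1(x))\big|^2,\qquad\bar F_1(x)=\int F_1(x,y)\mu^x(dy),\]
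where $\mathcal Q(x)=\int G_1G_1^*(x,y)\mu^x(dy)$. Here we use the pseudo-inverse, with value $\infty$ off the range. For $G_1=G_1(x)$ this gives the rate function of \cite{HLL,HLY}. For $\lambda>0$ the Hamiltonian need not be quadratic. For instance, $|\Ham(x,p)|\le C|p|$ if $G_1=0$ and $F_1$ is bounded.
\end{Rem}

The next result shows that no part of Hypothesis \ref{h3} concerning $\lambda$ can simply be deleted. In each example Hypotheses \ref{h1}, \ref{h2} and (W) hold.

\begin{theorem}\label{sharp}
(i) There is a system, with constant $G_1$ and $G_2$, for which the functions $I_\lambda$, $\lambda\in[0,\infty]$, are pairwise different. For it, the LDP with speed $\eta$ fails whenever $\alpha\to0$ and $\alpha/\epsilon$ has no limit in $[0,\infty]$.

(ii) For each $\lambda\in(0,\infty)$ there is a system satisfying (R1) for which no LDP with speed $\eta$ and a good rate function holds in $C([0,T];H_1)$.

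(iii) For each $\lambda\in(0,\infty]$ there is a system with $G_1=0$ for which no LDP with speed $\eta$ holds in $C([0,T];H_1)$, with any rate function.
\end{theorem}

\section{Examples}

\subsection{Quasilinear and hydrodynamical models}

Corollary \ref{cor} applies to every system satisfying the hypotheses of \cite{HLL}. It therefore gives the LDP in all regimes for the porous media, $p$-Laplace, fast-diffusion, Burgers and two-dimensional hydrodynamical models considered there.

For a fully coupled example, let $A$ be the two-dimensional Navier--Stokes operator on a bounded domain $\mathcal O$. Then $\gamma=2$, $\theta>0$, and $\rho(x)$ can be omitted from (A2); see \cite[Section 5.1]{LR}. Let $V_2=W_0^{1,2}(\mathcal O)$, $H_2=L^2(\mathcal O)$ and $U=U_1\oplus U_2$. Let $F_1$ be Lipschitz, and let $G_1(x,y)$ be bounded, Lipschitz and zero on $U_2$. Take
\[F_2(x,y)=\Delta y+K(x,y),\qquad G_2(x,y)=s(x,y)G.\]
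Here $K$ is Lipschitz with values in $H_2$, $G$ is any Hilbert--Schmidt operator vanishing on $U_1$, and $s$ is a real Lipschitz function bounded between positive constants. Then (R1) holds with $\Lambda=\mathrm{Id}\oplus s^{-1}\mathrm{Id}$. Condition (H2) holds if $2\,\mathrm{Lip}_y(K)+\|G\|^2\mathrm{Lip}_y(s)^2$ is less than twice the first eigenvalue of $-\Delta$. By Remark \ref{rW}, Theorem \ref{main} applies for all $\lambda$.

\subsection{A linear fast equation}

Let $F_1(x,y)=Dy$ and $F_2(x,y)=\Delta y+D'x$, with bounded operators $D,D'$. Let $G_1=G_1(x)$ and let $G_2$ be constant. Testing (\ref{frozen}) with $q=(-\Delta)^{-1}D^*p$ gives
\[\int_0^R\la p,DY^x_s\ra ds=R\la q,D'x\ra+\la G_2^*q,W_R\ra-\la q,Y^x_R\ra.\]
The last term has bounded mean and variance, and the exponent in (\ref{H1}) is Gaussian. Hence
\[\Ham(x,p)=\la p,D(-\Delta)^{-1}D'x\ra+\tfrac12\big|\big(\sqrt a\,G_1(x)+\sqrt b\,D(-\Delta)^{-1}G_2\big)^*p\big|^2.\]
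For $\lambda<\infty$ and at speed $\epsilon$, the rate function is thus that of \cite{HLL} with $G_1$ replaced by $G_1+\sqrt\lambda\,D(-\Delta)^{-1}G_2$.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Take $A=\Delta$, $G_1=0$ and $D(-\Delta)^{-1}G_2\ne0$. There is a path $f$ with $0<I_\infty(f)<\infty$. For this path $I_\lambda(f)=I_\infty(f)/b$, which is infinite when $\lambda=0$. The last assertion follows from Theorem \ref{main} along subsequences and the uniqueness of rate functions.
\end{proof}

\subsection{Linear growth of the slow noise}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $\alpha=\lambda\epsilon$, let $W^1,W^2$ be independent real Brownian motions, and consider
\[dX=\sqrt\epsilon\,Y\,dW^1,\qquad\alpha\,dY=-Y\,dt+\sqrt\alpha\,dW^2,\qquad X_0=Y_0=0.\]
The process $s\mapsto Y_{\alpha s}$ is a standard Ornstein--Uhlenbeck process. By a Cameron--Martin shift, the event $\{Y\ge\alpha^{-1/2}\text{ on }[\alpha,2\alpha]\}$ has probability at least $e^{-C/\alpha}$. Given a path $Y$ in this event, $X_{2\alpha}$ is centred Gaussian with variance at least $\epsilon$. Hence $\PP(|X_{2\alpha}|\ge1)\ge e^{-C'/\eta}$.

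The closed sets $F_\delta=\{f:\sup_{t\le\delta}|f_t-f_0|\ge1\}$ decrease to $\emptyset$ as $\delta\to0$. A good rate function therefore satisfies $\inf_{F_\delta}I\to\infty$. The upper bound would give $\inf_{F_\delta}I\le C'$ for all $\delta$, a contradiction.
\end{proof}

\subsection{Fast noise of varying range}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Let $T=2$, $\chi(z)=|z|\wedge1$ and $r_k=(2k)!$ for $k\ge2$. Put
\[q(z)=\tfrac1{10}\operatorname{dist}\Big(z,\ \R\setminus\bigcup_k\big(e^{-(r_k+1)/10},e^{-(r_k-2)/10}\big)\Big).\]
With a real Brownian motion $W$ and fast component $Y=(S,Z)$, consider
\[dX=\chi(Z)dt,\qquad\alpha\,dS=-\tfrac1{10}S\,dt,\qquad\alpha\,dZ=[-Z+q(S)]dt+\sqrt\alpha\,\chi(Z)dW,\]
with $X_0=0$ and $S_0=Z_0=1$. Condition (H2) holds with $\kappa=1/10$. The system does not involve $\epsilon$. Take $\epsilon=\alpha/\lambda$, or $\epsilon=\alpha^2$ if $\lambda=\infty$. It suffices to exclude an LDP with speed $\alpha$.

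We write $S$ and $Z$ in the fast time $r=t/\alpha$. Then $q(S_r)$ vanishes outside the intervals $(r_k-2,r_k+1)$, and $q(S_r)\ge ce^{-r_k/10}$ on $[r_k-1,r_k]$. Also
\[dZ=(-Z+q(S))dr+\vartheta Z\,dW,\qquad\vartheta=\chi(Z)/Z,\quad|\vartheta|\le1.\]
Variation of constants gives $Z>0$. It also gives $Z_{r_k}\ge e^{-r_k/10}\zeta_k$, where the $\zeta_k$ are positive and $1/\zeta_k$ is bounded in probability. Consider the closed set $F=\{f_2-f_1\ge1/100\}$ and the open set $O=\{f_2-f_1>1/200\}\supset F$.

First let $\alpha=1/(2k+1)!$. Then $q(S_r)=0$ on $[r_k+1,2/\alpha]$, so $\E Z_r\le e^{-(r-r_k-1)}$ there. Since $\alpha r_k\to0$, Markov's inequality gives
\[\liminf_{\alpha\to0}\alpha\log\PP(X\in O)\le-1.\]

Next let $\alpha=1/r_k$. Let $\mathbb Q$ be the measure under which $W$ has drift $3$ on $[r_k,1.1r_k]$. Its entropy relative to $\PP$ is $0.45/\alpha$. Under $\mathbb Q$, the drift of $\log Z$ on this interval is at least
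\[-1+3\vartheta-\vartheta^2/2\ge\tfrac32-3\chi(Z),\]
and $\E^{\mathbb Q}Z_r$ is bounded. We integrate and multiply by $\alpha$. Up to errors that vanish in $\mathbb Q$-probability,
\[3(X_{1.1}-X_1)\ge0.15+\alpha\log Z_{r_k}-\alpha\log Z_{1.1r_k}\ge0.05.\]
Thus $\mathbb Q(X\in F)\to1$. The entropy inequality
\[\mathbb Q(X\in F)\log\frac1{\PP(X\in F)}\le\frac{0.45}\alpha+\log2\]
then gives $\limsup_{\alpha\to0}\alpha\log\PP(X\in F)\ge-0.45$. An LDP would imply $-0.45\le-\inf_FI\le-\inf_OI\le-1$, which is false.
\end{proof}

\section{Frozen equation and stochastic control problem}

From now on the assumptions of Theorem \ref{main} hold, and $I=I_\lambda$. We abbreviate ``uniformly integrable'' to UI. For processes, UI and convergence in measure refer to $dt\otimes\PP$ on $[0,T]\times\Omega$.

\subsection{The slow equation with a given force}

For $g\in L^1$ put $\|g\|_*=\sup_t|\int_0^tg\,ds|$.

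\begin{lemma}\label{lG}
For every $g\in L^1$, equation (\ref{det}) has a unique solution $\Gamma(g)$, and the following hold.

(i) We have $|\Gamma(g)_t|\le C(1+\int_0^t|g|ds)$. If $\|g\|_{L^1},\|g'\|_{L^1}\le N$, then $\int\rho(\Gamma(g))dt\le C_N$ and
\begin{gather*}
|\Gamma(g)_t-\Gamma(g')_t|\le C_N\int_0^t|g-g'|ds,\\
d(\Gamma(g),\Gamma(g'))\le C_N\big(\|g-g'\|_{L^1}+\|g-g'\|_{L^1}^{2/\gamma}\big).
\end{gather*}

(ii) If $\mathcal G\subset L^1$ is UI, then $\Gamma(\mathcal G)$ is equicontinuous in $H_1$, and $\Gamma:(\mathcal G,\|\cdot\|_*)\to\mathscr E$ is uniformly continuous.
\end{lemma}

\begin{proof}
Let $f,f'$ be solutions with forces $g,g'$, and let $z=f-f'$. The energy identity and (A2) give
\begin{equation}\label{en}
|z_t|^2+\theta\int_0^t\|z\|_{V_1}^\gamma ds\le\int_0^t(\rho(f)+\rho(f'))|z|^2ds+2\int_0^t\la z,g-g'\ra ds.
\end{equation}
The energy identity for $f$, together with (A3), (\ref{en}) and Gronwall's lemma, yields (i) and uniqueness.

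For existence, take bounded $g_n\to g$ in $L^1$. Then $f_n=\Gamma(g_n)$ converges uniformly to some $f$. Along a subsequence, $f_n\rightharpoonup f$ in $L^\gamma([0,T];V_1)$ and $A(f_n)\rightharpoonup\bar A$ in its dual. The energy identities give $\int\la A(f_n),f_n\ra dt\to\int\la\bar A,f\ra dt$. Apply (A2) to $f_n$ and $f-sw$, where $w\in L^\infty([0,T];V_1)$ and $0<s\le1$. In the limit,
\[s\int\la\bar A-A(f-sw),w\ra dt\le C_ws^2.\]
Dividing by $s$ and using (A1), we get $\bar A=A(f)$.

For (ii), let $f=\Gamma(g)$ with $g\in\mathcal G$. By (A3), for $s\le r$ and $w\in V_1$ in a fixed ball of $H_1$,
\begin{equation}\label{eq}
|f_r-w|^2\le|f_s-w|^2+C\Big(r-s+\|w\|_{V_1}(r-s)^{1/\gamma}+\int_s^r|g|\Big).
\end{equation}
Taking $s=0$ and $w$ close to $x_0$ gives equicontinuity at $0$.

Now let $t\ge\delta>0$ and $m\in\mathbb N$. On one of the intervals $[t-2^{-k}\delta,t-2^{-k-1}\delta]$, $0\le k<m$, the integral of $\|f\|_{V_1}^\gamma$ is at most $C/m$. This interval contains a point $s$ with $\|f_s\|_{V_1}^\gamma\le C/(m(t-s))$. For $r\in[t,t+2^{-m}\delta]$ we have $r-s\le2(t-s)$. So (\ref{eq}) with $w=f_s$ gives
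\[|f_r-f_t|^2\le C\Big(\delta+m^{-1/\gamma}+\sup_{|J|\le2\delta}\int_J|g|\Big).\]
This proves equicontinuity.

Finally, in the last term of (\ref{en}) replace $z$ by its step approximation of mesh $\delta$. That term is then bounded by $C\omega(\delta)+C\delta^{-1}\|g-g'\|_*$, where $\omega$ is the common modulus of continuity. Gronwall's lemma gives uniform continuity.
\end{proof}

\subsection{The controlled fast equation}

Using (H2) with $(x',y')=(0,0)$, taking a convex combination with (H3), and using (H4), we find $\kappa_0>0$ such that
\begin{equation}\label{diss}
2\la F_2(x,y),y\ra+\|G_2(x,y)\|^2\le-2\kappa_0|y|^2+C(1+|x|^2).
\end{equation}

Let $\alpha_n\to0$. A sequence of deterministic partitions $\pi_n=\{t_j\}$ of $[0,T]$ is called \emph{admissible} if its mesh $|\pi_n|$ tends to $0$ and $\min_j(t_{j+1}-t_j)/\alpha_n\to\infty$. The intervals $[t_j,t_{j+1})$ are called \emph{blocks}.

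A \emph{fast system} consists of numbers $a_n\to a$ and $b_n\to b$ in $[0,1]$, progressively measurable processes $\xi_n$ and $\phi_n$ with
\begin{equation}\label{mom}
\sup_n\E\Big[\sup_t|\xi_n|^4+\int(1+|\xi_n|^2)|\phi_n|^2dt\Big]<\infty,
\end{equation}
and solutions $Y_n$ of
\[\alpha_n\,dY_n=\big[F_2(\xi_n,Y_n)+\sqrt{b_n}\,G_2(\xi_n,Y_n)\phi_n\big]dt+\sqrt{\alpha_n}\,G_2(\xi_n,Y_n)dW.\]
Either this equation is solved on $[0,T]$, starting from $y_0$ or $0$, or it is \emph{restarted} from $0$ on each block of $\pi_n$. The \emph{force} and the \emph{reduced control} of the system are
\[g_n=F_1(\xi_n,Y_n)+\sqrt{a_n}\,G_1(\xi_n,Y_n)\phi_n,\qquad v_n=\Lambda(\xi_n,Y_n)^{-1}\phi_n.\]

\begin{lemma}\label{lF}
(i) The forces $g_n$ of a fast system are UI.

(ii) Consider two fast systems with the same $\alpha_n$ and admissible $\pi_n$, the second marked by primes. Suppose $\xi_n-\xi_n'\to0$ and $v_n-v_n'\to0$ in measure. Then $\E\int|g_n-g_n'|dt\to0$. If in addition $|v_n'|^2$ is UI, then
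\[\limsup_n\E\int\big(|\phi_n'|^2-|\phi_n|^2\big)dt\le0.\]
\end{lemma}

\begin{proof}
(i) We drop the index $n$ on processes. By It\^o's formula and (\ref{diss}),
\begin{equation}\label{Y2}
\alpha_n\,d|Y|^2\le\big[-\kappa_0|Y|^2+m\big]dt+2\sqrt{\alpha_n}\la Y,G_2dW\ra,
\end{equation}
where $m=C(1+|\xi|^2)(1+b_n|\phi|^2)$. Restarting only decreases $|Y|$, so $\E\int|Y|^2dt\le C$. Hence $F_1(\xi,Y)$ is bounded in $L^2$. For the term $\sqrt{a_n}G_1\phi$ there are three cases.

If $a=0$, the term tends to $0$ in $L^1$.

If $ab>0$, then (R2) bounds it by $C_\sigma(1+|\xi|)|\phi|+\sigma|Y||\phi|$. The first summand is bounded in $L^2$, and the second has $L^1$ norm at most $C\sigma$.

If $b=0$, it suffices to show that $|Y|^2$ is UI. Take $\Psi\in C^2$ with $\Psi=0$ on $[0,N]$, $\Psi'=1$ on $[2N,\infty)$ and $0\le\Psi''\le2/N$. It\^o's formula for $\Psi(|Y|^2)$, with (\ref{Y2}) and (H4), gives
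\begin{align*}
\E\int|Y|^2\one_{|Y|^2>2N}\,dt&\le C(\alpha_n+b_n)+C\,\E\int(1+|\xi|^2)\one_{|Y|^2>N}\,dt\\
&\le C(\alpha_n+b_n+N^{-1/2}).
\end{align*}
This proves (i).

(ii) If $Y$ is not restarted, (\ref{Y2}) gives
\[\alpha_n\E|Y_t|^2\le\alpha_n|y_0|^2e^{-\kappa_0t/\alpha_n}+\int_0^te^{-\kappa_0(t-s)/\alpha_n}\E m_s\,ds.\]
For large $n$ the points $t_j$ are at least $\alpha_n$ apart, so $\alpha_n\sum_j\E|Y_{t_j}|^2\le C$. The number of blocks is $o(1/\alpha_n)$. By Cauchy--Schwarz, $\alpha_n\sum_j\E|Y_{t_j}|\to0$. The same is trivially true for a restarted process.

Let $Z=Y-Y'$ and
\[w=\sqrt{b_n}\,G_2(\xi,Y)\phi-\sqrt{b_n'}\,G_2(\xi',Y')\phi'.\]
By (\ref{mom}), $w$ is bounded in $L^2$. If $b=0$, it tends to $0$ in $L^2$. If $b>0$, then $w=\sqrt{b_n}Q(\xi)v-\sqrt{b_n'}Q(\xi')v'$ by (R1), and this tends to $0$ in measure. In both cases $w\to0$ in $L^1$. Also $|\xi-\xi'|^2\to0$ in $L^1$.

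On each block, apply (H2) and It\^o's formula to $\sqrt{1+|Z|^2}-1$. This is a concave function of $|Z|^2$, with values in $[0,|Z|]$. Summing over the blocks gives
\[\E\int\frac{|Z|^2}{\sqrt{1+|Z|^2}}dt\le C\alpha_n\sum_j\E|Z_{t_j}|+C\,\E\int\big(|\xi-\xi'|^2+|w|\big)dt\longrightarrow0.\]
So $Z\to0$ in measure. The coefficients are Lipschitz and all the processes are bounded in $L^2$. Hence $\phi-\phi'\to0$ and $g-g'\to0$ in measure, and (i) gives the first assertion. The function $(|\phi'|^2-|\phi|^2)^+$ tends to $0$ in measure and is at most $C|v'|^2$. This gives the second assertion.
\end{proof}

The UI assumption will be arranged by the classical splitting argument of Kadec and Pe\l czy\'nski \cite{KP}.

\begin{lemma}\label{lT}
Let $v_n$ be bounded in $L^2(dt\otimes\PP)$. Along a subsequence there are $K_n\to\infty$ such that $v_n'=v_n\one_{|v_n|\le K_n}$ satisfies: $v_n-v_n'\to0$ in measure, and $|v_n'|^2$ is UI.
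\end{lemma}

\begin{proof}
Along a subsequence, $l_k=\lim_n\E\int|v_n|^2\one_{|v_n|\le k}dt$ exists for all $k\in\mathbb N$, and $l_k\uparrow l<\infty$. Let $K_n\to\infty$ so slowly that $\E\int|v_n'|^2dt\to l$. Then $\E\int|v_n'|^2\one_{|v_n'|>k}dt\to l-l_k$, which gives uniform integrability. Convergence in measure follows from Chebyshev's inequality.
\end{proof}

\subsection{Frozen and skeleton equation}

A \emph{block control} is a pair $u=(R,v)$, where $R\ge1$ is its \emph{length} and $v$ is a bounded progressively measurable $U$-valued process on $[0,R]$, defined on Wiener space. Let $\mathfrak U^K$ be the set of block controls with $R\le K$ and $|v|\le K$. For $x\in H_1$, let $Y=Y^{x,u}$ be the unique solution \cite[Theorem 5.1.3]{LR} of
\begin{equation}\label{cf}
dY=\big[F_2(x,Y)+\sqrt b\,Q(x)v\big]ds+G_2(x,Y)dW,\qquad Y_0=0.
\end{equation}
With $\phi=\Lambda(x,Y)v$ we have $\sqrt b\,Q(x)v=\sqrt b\,G_2(x,Y)\phi$. Define the mean force, cost and energy by
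\begin{gather*}
B(x,u)=\frac1R\E\int_0^R\big[F_1(x,Y)+\sqrt a\,G_1(x,Y)\phi\big]ds,\\
c(x,u)=\frac1{2R}\E\int_0^R|\phi|^2ds,\qquad e(u)=1+\frac1R\E\int_0^R|v|^2ds.
\end{gather*}
Since $\Lambda$ and $\Lambda^{-1}$ are bounded, $C^{-1}e(u)\le1+c(x,u)\le Ce(u)$.

\begin{lemma}\label{lB}
(i) $|B(x,u)-B(x',u)|\le Ce(u)|x-x'|$, and $c(\cdot,u)$ is continuous.

(ii) For $\sigma,N>0$ and $|x|\le N$, we have $|B(x,u)|\le C_{\sigma,N}+\sigma e(u)$.

(iii) If $D\subset H_1$ is compact, then $B(D\times\mathfrak U^K)$ is relatively compact in $H_1$.
\end{lemma}

\begin{proof}
The control term in (\ref{cf}) does not depend on $Y$. Therefore (H2) gives
\[\frac1R\E\int_0^R|Y^{x,u}-Y^{x',u}|^2ds\le Ce(u)|x-x'|^2.\]
As $F_1$, $G_1\Lambda$ and $\Lambda$ are Lipschitz, (i) follows by Cauchy--Schwarz.

By (\ref{diss}), $R^{-1}\E\int_0^R|Y|^2ds\le C_N(1+b\,e(u))$. This gives (ii) at once if $ab=0$, and by (R2) if $ab>0$.

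By (i), it suffices to prove (iii) for $D=\{x\}$. The process $Y^{x,u}$ solves (\ref{frozen}) driven by $W+\sqrt b\int_0^\cdot\phi\,ds$, and $|\phi|\le CK$. By Girsanov's theorem, its law has a density with respect to the law of $Y^x$ whose $L^2$ norm is at most $C_K$. Let $\Pi_m\uparrow\mathrm{Id}$ be finite-rank orthogonal projections in $H_1$. For all $u\in\mathfrak U^K$,
\[|(1-\Pi_m)B(x,u)|^2\le C_K\,\E\int_0^K\Big(|(1-\Pi_m)F_1(x,Y^x_s)|^2+\|(1-\Pi_m)G_1(x,Y^x_s)\|^2\Big)ds.\]
The right side tends to $0$ as $m\to\infty$. A bounded set with uniformly small tails is relatively compact.
\end{proof}

\paragraph{The auxiliary process.}
Let $\pi_n$ be admissible, and let $v_n$ be a bounded progressively measurable process, with a bound that may depend on $n$. Suppose that on each block $[t_j,t_{j+1})$ the process $\xi_n$ equals an $\mathscr F_{t_j}$-measurable random variable. On each block let $\widehat Y_n$ solve
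\[\alpha_n\,d\widehat Y_n=\big[F_2(\xi_n,\widehat Y_n)+\sqrt b\,Q(\xi_n)v_n\big]dt+\sqrt{\alpha_n}\,G_2(\xi_n,\widehat Y_n)dW,\qquad\widehat Y_n(t_j)=0.\]
Put $\widehat\phi_n=\Lambda(\xi_n,\widehat Y_n)v_n$. When (\ref{mom}) holds, this is a restarted fast system with $(a_n,b_n)=(a,b)$ and reduced control $v_n$. We call it the \emph{auxiliary system of} $(\xi_n,v_n)$, and denote its force by $\widehat g_n$.

Fix the path of $W$ up to time $t_j$. Then $s\mapsto v_n(t_j+\alpha_ns)$ is a progressively measurable functional of the Wiener process $\alpha_n^{-1/2}(W_{t_j+\alpha_ns}-W_{t_j})$, which is independent of $\mathscr F_{t_j}$. It is thus a block control of length $(t_{j+1}-t_j)/\alpha_n$. We denote it by $u_n(t)$ for $t$ in the block. By pathwise uniqueness for (\ref{cf}), on this block
\begin{equation}\label{cond}
\big(B(\xi_n,u_n),\,c(\xi_n,u_n),\,e(u_n)\big)=\frac1{t_{j+1}-t_j}\E\Big[\int_{t_j}^{t_{j+1}}\big(\widehat g_n,\tfrac12|\widehat\phi_n|^2,1+|v_n|^2\big)dt\,\Big|\,\mathscr F_{t_j}\Big].
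\end{equation}

We now identify the Hamiltonian. Put
\[\Ham_R(x,p)=\sup\{\la p,B(x,u)\ra-c(x,u):u\text{ has length }R\}.\]

\begin{lemma}\label{lH}
We have $\Ham_R(x',p)\to\Ham(x,p)$ as $R\to\infty$ and $x'\to x$. The functions $\Ham_R$ are bounded on bounded sets, uniformly in $R$, and $\Ham$ is continuous. Moreover, $\Lag\ge0$ and $\Lag(x,z)\ge k|z|-C_{k,N}$ for all $k>0$ and $|x|\le N$.
\end{lemma}

\begin{proof}
By Lemma \ref{lB}(ii), $\Ham_R$ is bounded on bounded sets uniformly in $R$, and nearly optimal controls have bounded energy.

\textbf{Step 1.} Let $H^+$ and $H^-$ be the upper and lower limits of $\Ham_R(x',p)$ as $(R,x')\to(\infty,x)$. Choose sequences $(R_n,x_n)$ realizing $H^+$ and $(R_n',x_n')$ realizing $H^-$, with $R_n/R_n'\to\infty$. Take a $1/n$-optimal control for $\Ham_{R_n}(x_n,p)$. Rescaling $[0,R_n]$ to $[0,T]$ turns it into a fast system with $\alpha_n=T/R_n$ and $\xi_n=x_n$.

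Divide $[0,T]$ into blocks of length $\alpha_nR_n'$, except that the last block may be up to twice as long. Pass to a subsequence and let $v_n'$ be the truncation of the reduced control given by Lemma \ref{lT}. Compare with the auxiliary system of $(x_n',v_n')$. Lemma \ref{lF} and (\ref{cond}) give
\[T\Ham_{R_n}(x_n,p)\le\E\int\big[\la p,B(x_n',u_n)\ra-c(x_n',u_n)\big]dt+o(1)\le T\Ham_{R_n'}(x_n',p)+o(1).\]
Hence $H^+=H^-$. The limit is continuous in $x$, because it is a joint limit. It is convex in $p$ and bounded on bounded sets, so it is jointly continuous. It vanishes at $p=0$. These facts give the assertions on $\Lag$, once the limit is identified with $\Ham$.

\textbf{Step 2.} Let $\lambda=0$. Then $Y^{x,u}=Y^x$. Maximizing pointwise, with bounded approximations of $v=G_1(x,Y^x)^*p$, we get
\[\Ham_R(x,p)=\frac1R\int_0^R\E\big[\la p,F_1(x,Y^x_s)\ra+\tfrac12|G_1(x,Y^x_s)^*p|^2\big]ds.\]
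This converges to (\ref{H0}).

\textbf{Step 3.} Let $\lambda>0$, fix $R$, and let $\Xi(W)$ be the exponent in (\ref{H1}). For $\phi\in\bigcup_M\mathcal A_M$ on $[0,R]$,
\[\Xi^\phi:=\Xi\Big(W+\sqrt b\int_0^\cdot\phi\,ds\Big)=b\int_0^R\la p,F_1+\sqrt a\,G_1\phi\ra ds+\sqrt{ab}\int_0^R\la p,G_1dW\ra.\]
Here the coefficients are evaluated along the frozen equation with the added drift $\sqrt b\,G_2\phi$. The estimates in Lemmas \ref{lF}(i) and \ref{lB}(ii) show two things. First, $\E|\Xi^\phi|\le C_\sigma+\sigma\E\int_0^R|\phi|^2ds$ for every $\sigma>0$. Second, the variables $\Xi^\phi$ are UI when $\E\int_0^R|\phi|^2ds$ stays bounded.

Apply (\ref{BD}) to $-((\Xi\wedge k)\vee(-k))$. By the first fact, nearly optimal controls have energy bounded uniformly in $k$. By the second, we may let $k\to\infty$. This gives
\[\log\E e^{\Xi}=\sup_\phi\E\Big[\Xi^\phi-\frac b2\int_0^R|\phi|^2ds\Big].\]
Every block control gives a bounded $\phi$. Conversely, given $\phi$, the truncations of $\Lambda^{-1}\phi$ are block controls that converge to $\Lambda^{-1}\phi$ in $L^2$. By (H2) the corresponding solutions of (\ref{cf}) converge in $L^2$, and so the forces and costs converge. The supremum therefore equals $bR\,\Ham_R(x,p)$, which proves (\ref{H1}).
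\end{proof}

A \emph{step control} is a piecewise constant map $u$ from $[0,T]$ to the block controls. For bounded measurable $\xi:[0,T]\to H_1$ put $\Phi_u(\xi)=\Gamma(B(\xi,u))$. Our skeleton equation is $f=\Phi_u(f)$, that is,
\begin{equation}\label{skel}
\dot f_t=A(f_t)+B(f_t,u_t),\qquad f_0=x_0.
\end{equation}

\begin{lemma}\label{lS}
(i) Equation (\ref{skel}) has a unique solution $f^u$. For each $N$ there is a modulus of continuity $\omega_N$ such that
\[d(\Phi_u(\xi),f^u)\le\omega_N\big(\|\xi-\Phi_u(\xi)\|_\infty\big)\qquad\text{whenever }\|\xi\|_\infty+\int e(u_t)dt\le N.\]

(ii) The set $\mathcal S_K=\{f^u:u\text{ takes values in }\mathfrak U^K\}$ is relatively compact in $\mathscr E$.
\end{lemma}

\begin{proof}
By Lemma \ref{lB}, $|B(x,u)|\le Ce(u)(1+|x|)$. Lemma \ref{lG}(i) then shows that the iterates $\xi^0\equiv x_0$, $\xi^{m+1}=\Phi_u(\xi^m)$ are bounded in terms of $\int e(u_t)dt$. On bounded sets,
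\[|\Phi_u(\xi)_t-\Phi_u(\xi')_t|\le C_N\int_0^te(u_s)|\xi_s-\xi_s'|ds.\]
So the iterates converge in $\mathscr E$ to a unique fixed point $f^u$, uniformly over $\int e(u_t)dt\le N$. Gronwall's lemma also gives $\|\xi-f^u\|_\infty\le C_N\|\xi-\Phi_u(\xi)\|_\infty$. Now (i) follows from Lemmas \ref{lB}(i) and \ref{lG}(i).

For (ii), it suffices to show that for each $m$ the set of all $m$-th iterates is relatively compact. Suppose this holds for $m$. Then the values of these iterates lie in a compact subset of $H_1$. By Lemma \ref{lB}(iii), all the forces $B(\xi^m,u)$ take values in one compact convex set. By the Arzel\`a--Ascoli theorem they form a totally bounded set for $\|\cdot\|_*$. Lemma \ref{lG}(ii) gives the claim for $m+1$.
\end{proof}

\subsection{Stochastic control problem}

For $\phi\in\mathcal A_M$, let $(X,Y)=(X^{\epsilon,\phi},Y^{\epsilon,\phi})$ be the solution of (\ref{sys}) with $W$ replaced by $W+\eta^{-1/2}\int_0^\cdot\phi\,ds$. By Girsanov's theorem it is well defined and solves
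\begin{equation}\label{ctrl}
\left\{\begin{aligned}
dX&=\big[A(X)+F_1(X,Y)+\sqrt{\epsilon/\eta}\,G_1(X,Y)\phi\big]dt+\sqrt\epsilon\,G_1(X,Y)dW,\\
\alpha\,dY&=\big[F_2(X,Y)+\sqrt{\alpha/\eta}\,G_2(X,Y)\phi\big]dt+\sqrt\alpha\,G_2(X,Y)dW.
\end{aligned}\right.
\end{equation}
By (\ref{BD}), for $h\in C_b(\mathscr E)$,
\begin{equation}\label{rep}
-\eta\log\E e^{-h(X^\epsilon)/\eta}=\inf_{\phi\in\bigcup_M\mathcal A_M}\E\Big[\frac12\int|\phi|^2dt+h(X^{\epsilon,\phi})\Big].
\end{equation}
Up to an error $\sigma>0$, the infimum may be restricted to one $\mathcal A_M$, with $M$ depending only on $\sigma$ and $\|h\|_\infty$. This follows by stopping the control; see the proof of \cite[Theorem 4.4]{BD}.

\begin{lemma}\label{lA}
For all small $\epsilon$ and all $\phi\in\mathcal A_M$,
\[\E\Big[\sup_t|X_t|^4+\int\big(\|X\|_{V_1}^\gamma+|Y|^2\big)dt\Big]\le C_M.\]
\end{lemma}

\begin{proof}
Let $\Theta=1+|X|^2+k\alpha|Y|^2$, with $k$ a large constant. By (A3), (A4), (H4) and (\ref{diss}),
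\[d\Theta\le\big[C(1+|\phi|^2)\Theta-|Y|^2-\theta_1\|X\|_{V_1}^\gamma\big]dt+d\mathcal M,\qquad d[\mathcal M]\le C\eta\,\Theta(\Theta+|Y|^2)dt,\]
for a local martingale $\mathcal M$. For small $\eta$, the drift of $\Theta^3$ is therefore at most
\[C(1+|\phi|^2)\Theta^3-|Y|^2-\theta_1\|X\|_{V_1}^\gamma.\]
Put $D_t=\exp(-C\int_0^t(1+|\phi|^2)ds)$, so that $D_t\ge e^{-C(T+M)}$. Then
\[D_t\Theta_t^3+\int_0^tD_s\big(|Y|^2+\theta_1\|X\|_{V_1}^\gamma\big)ds\]
is a nonnegative supermartingale. This bounds the integral. It also gives $\PP(\sup_t\Theta_t^3>r)\le C_M/r$, and hence $\E\sup_t\Theta_t^2\le C_M$.
\end{proof}

\section{Proof of main results}

Let $\epsilon_n\to0$, $\alpha_n=\alpha(\epsilon_n)$ and $\phi_n\in\mathcal A_M$. Write $(X_n,Y_n)$ for the solution of (\ref{ctrl}). By Lemma \ref{lA}, for large $n$ it defines a fast system with input $X_n$, which we call the \emph{controlled system}. Its force is denoted by $g_n$.

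\subsection{Averaging}

\begin{proposition}\label{pA}
Let $\pi_n$ be admissible. Let $v_n$ be bounded progressively measurable processes such that
\[\sup_n\E\Big(\int|v_n|^2dt\Big)^2<\infty,\qquad v_n-\Lambda(X_n,Y_n)^{-1}\phi_n\to0\ \text{ in measure}.\]
Put $\xi_n=X_n(t_j)$ on $[t_j,t_{j+1})$, and let $u_n$ be the random step control in (\ref{cond}). Then, in probability,
\[\|\xi_n-X_n\|_\infty\to0,\qquad d(X_n,\Phi_{u_n}(\xi_n))\to0,\qquad d(X_n,f^{u_n})\to0.\]
If $|v_n|^2$ is UI, then also $\limsup_n\E\int\big[c(\xi_n,u_n)-\frac12|\phi_n|^2\big]dt\le0$.
\end{proposition}

\begin{proof}
We use the following consequence of de la Vall\'ee Poussin's criterion and Markov's inequality. If a sequence of processes is UI, then for each $\sigma>0$ their paths lie in one UI subset of $L^1$ with probability at least $1-\sigma$. By Lemma \ref{lF}(i), this applies to $g_n$.

\textbf{Step 1.} Let $Z_n=X_n-\Gamma(g_n)$. It\^o's formula and (A2) give
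\begin{align*}
|Z_n(t)|^2+\theta\int_0^t\|Z_n\|_{V_1}^\gamma ds\le{}&\int_0^t\big(\rho(X_n)+\rho(\Gamma(g_n))\big)|Z_n|^2ds\\
&+\epsilon_n\int_0^t\|G_1\|^2ds+2\sqrt{\epsilon_n}\int_0^t\la Z_n,G_1dW\ra.
\end{align*}
By Lemmas \ref{lG} and \ref{lA}, the quantities $\int(\rho(X_n)+\rho(\Gamma(g_n)))dt$, $\|Z_n\|_\infty$ and $\int\|G_1\|^2dt$ are bounded in probability. So the last two terms tend to $0$ uniformly, in probability. Gronwall's lemma gives $d(X_n,\Gamma(g_n))\to0$ in probability. The equicontinuity in Lemma \ref{lG}(ii) then gives $\|\xi_n-X_n\|_\infty\to0$ in probability.

\textbf{Step 2.} The auxiliary system of $(\xi_n,v_n)$ satisfies (\ref{mom}), by Lemma \ref{lA} and Cauchy--Schwarz. Compare it with the controlled system. Lemma \ref{lF} gives $\E\int|g_n-\widehat g_n|dt\to0$. Together with (\ref{cond}), it also gives the assertion on the costs.

\textbf{Step 3.} By (\ref{cond}), $\bar g_n=B(\xi_n,u_n)$ is a conditional expectation of $\widehat g_n$ on $[0,T]\times\Omega$. Hence it is UI. The integrals of $\widehat g_n-\bar g_n$ over successive blocks are $H_1$-valued martingale differences. Split $\widehat g_n$ at level $N$, and apply Doob's inequality to the bounded part. This gives
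\[\E\|\widehat g_n-\bar g_n\|_*\le CN|\pi_n|^{1/2}+2\,\E\int|\widehat g_n|\one_{|\widehat g_n|>N}\,dt.\]
Let $n\to\infty$ and then $N\to\infty$. With Step 2 we get $\E\|g_n-\bar g_n\|_*\to0$.

Lemma \ref{lG}(ii) and Step 1 now give $d(X_n,\Phi_{u_n}(\xi_n))\to0$ in probability. By (\ref{cond}), $\int e(u_n)dt$ is bounded in probability. So Lemma \ref{lS}(i) gives $d(X_n,f^{u_n})\to0$ in probability.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{pT}
The sequence $X_n$ is tight in $\mathscr E$.
\end{proposition}

\begin{proof}
By Lemma \ref{lS}(ii), it suffices to show that for each $\sigma>0$ there is $K$ with $\PP(d(X_n,\mathcal S_K)>\sigma)\le\sigma$ for all large $n$. Suppose this fails for some $\sigma$. After passing to a subsequence, we then have $n\alpha_n\to0$ and $\PP(d(X_n,\mathcal S_n)>\sigma)>\sigma$ for all $n$.

Choose blocks with lengths in $[n\alpha_n/2,n\alpha_n]$. Let $v_n$ be $\Lambda(X_n,Y_n)^{-1}\phi_n$, set to zero where its norm exceeds $n$. Then $u_n$ takes values in $\mathfrak U^n$, so $f^{u_n}\in\mathcal S_n$. This contradicts Proposition \ref{pA}.
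\end{proof}

\begin{lemma}\label{lC}
Let $f_n=\Gamma(g_n)$ be deterministic and converge to $f$ in $C([0,T];H_1)$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $g_n=B(\xi_n,u_n)$ and $c_n=\int c(\xi_n,u_n)dt$, where $\xi_n\to f$ uniformly and the lengths $R_n(t)$ of the step controls $u_n$ tend to $\infty$ uniformly.
\item[(b)] $c_n=I(f_n)$.
\end{enumerate}
Then $I(f)\le\liminf_nc_n$.
\end{lemma}

\begin{proof}
We may assume that $c_n$ converges to a finite limit. Then $g_n$ is UI, by Lemma \ref{lB}(ii) in case (a) and by Lemma \ref{lH} in case (b). Since $H_1$ is reflexive, the Dunford--Pettis theorem gives $g_n\rightharpoonup g$ in $L^1$ along a subsequence.

The functions $z_n=f_n-\Gamma(g)$ converge uniformly. Hence $\int_0^t\la z_n,g_n-g\ra ds\to0$ for each $t$, and the convergence is uniform in $t$ by uniform integrability. By (\ref{en}), $f=\Gamma(g)$.

Let $p:[0,T]\to H_1$ be a simple function. The quantity $\int\la p,g_n\ra dt-c_n$ is at most $\int\Ham_{R_n(t)}(\xi_n,p)dt$ in case (a), and at most $\int\Ham(f_n,p)dt$ in case (b). By Lemma \ref{lH} and dominated convergence,
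\[\int\big[\la p,g\ra-\Ham(f,p)\big]dt\le\lim_nc_n.\]
Let $p_1=0,p_2,\dots$ be dense in $H_1$, and choose $p(t)$ to maximize the integrand among $p_1,\dots,p_k$. As $k\to\infty$, monotone convergence gives the claim.
\end{proof}

\subsection{The large deviation upper bound}

\begin{proposition}\label{pU}
For every $h\in C_b(\mathscr E)$,
\[\liminf_n\E\Big[\frac12\int|\phi_n|^2dt+h(X_n)\Big]\ge\inf(h+I).\]
\end{proposition}

\begin{proof}
Pass to a subsequence realizing the lower limit. Along a further subsequence, let $v_n$ be the truncation of $\Lambda(X_n,Y_n)^{-1}\phi_n$ given by Lemma \ref{lT}. Apply Proposition \ref{pA} with equal blocks of length of order $\sqrt{\alpha_n}$, and put $c_n=\int c(\xi_n,u_n)dt\ge0$. By the cost estimate there, and since $h$ is bounded, it suffices to prove that
\[\PP\big(h(X_n)+c_n\le m\big)\to0\qquad\text{for every real }m<\inf(h+I).\]

Suppose that these probabilities stay above some $\sigma>0$ along a subsequence. By Proposition \ref{pT} there is a compact set $\mathcal K$ with $\PP(X_n\in\mathcal K)>1-\sigma/2$. By Proposition \ref{pA} we can then choose points $\omega_n$ at which
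\[X_n\in\mathcal K,\qquad h(X_n)+c_n\le m,\qquad\|\xi_n-X_n\|_\infty+d(X_n,\Phi_{u_n}(\xi_n))\to0.\]
A subsequence of $X_n(\omega_n)$ converges in $\mathscr E$ to some $f$. Lemma \ref{lC}(a) gives $h(f)+I(f)\le m$, a contradiction.
\end{proof}

\subsection{The large deviation lower bound}

\begin{proposition}\label{pL}
Let $I(f)<\infty$ and $\epsilon_n\to0$. Along a subsequence there are $\phi_n\in\mathcal A_M$, with $M=C(1+I(f))$ and $C$ independent of $f$, such that $X_n\to f$ in probability in $\mathscr E$ and
\[\limsup_n\E\,\frac12\int|\phi_n|^2dt\le I(f).\]
\end{proposition}

\begin{proof}
Write $f=\Gamma(g)$.

\textbf{Step 1.} We claim that for each $m\in\mathbb N$ there is a step control $u^m$, with all lengths at least $m$, such that
\begin{equation}\label{um}
\|B(f,u^m)-g\|_*\le1/m,\qquad\int c(f,u^m)dt\le I(f)+1/m.
\end{equation}
Let $J$ be an interval. Consider the pairs $(\int_JB(f,u)dt,s)$ with $s\ge\int_Jc(f,u)dt$, where $u$ ranges over step controls with lengths at least $m$. Let $\mathcal C_J$ be the closure of this set in $H_1\times\R$.

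For a fixed block control $u$, the functions $B(f_t,u)$ and $c(f_t,u)$ are continuous in $t$. Alternating rapidly between two step controls therefore shows that $\mathcal C_J$ is convex. So it is the epigraph of a proper lower semicontinuous convex function $\psi\ge0$.

Fix $p\in H_1$ and $\sigma>0$. By Lemma \ref{lH}, for each $t$ there is a block control $u$ of length at least $m$ with
\[\la p,B(f_t,u)\ra-c(f_t,u)>\Ham(f_t,p)-\sigma.\]
This inequality persists in a neighbourhood of $t$. A finite covering shows that $\psi^*(p)\ge\int_J\Ham(f,p)dt$. By the Fenchel--Moreau theorem,
\[\psi\Big(\int_Jg\,dt\Big)\le\sup_p\int_J\big[\la p,g\ra-\Ham(f,p)\big]dt\le\int_J\Lag(f,g)dt.\]

Hence, for any partition of $[0,T]$ into intervals $J$, we can find $u$ satisfying the cost bound in (\ref{um}), with each $\int_J(B(f,u)-g)dt$ as small as we wish. The cost bound gives $\int e(u)dt\le C(1+I(f))$. By Lemma \ref{lB}(ii), $B(f,u)$ then lies in a UI set that does not depend on the partition. A sufficiently fine partition gives (\ref{um}).

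\textbf{Step 2.} Fix $m$ and let $n$ be large. Consider an interval on which $u^m$ equals $(R,v)$. Fill it with blocks of length $\alpha_nR$ carrying this control, followed by one block of length in $[\alpha_nm,\alpha_n(m+R))$ carrying the zero control. This defines a partition $\pi_n$ and a deterministic step control $u_n$.

On each block, evaluate the block control at the rescaled increments of $W$. This gives a bounded process $v_n$, with independent pieces on different blocks. Let $\xi_n=f(t_j)$ on $[t_j,t_{j+1})$.

The total length of the zero-control blocks tends to $0$ as $n\to\infty$, and $u^m$ takes finitely many values. So we can let $m=m_n\to\infty$ so slowly that $\pi_n$ is admissible, $|\pi_n|\sup|v_n|^4\to0$, and
\begin{equation}\label{un}
\|B(\xi_n,u_n)-g\|_*\to0,\qquad\limsup_n\int c(\xi_n,u_n)dt\le I(f).
\end{equation}

\textbf{Step 3.} Pass to a subsequence and truncate $v_n$ by Lemma \ref{lT}. This amounts to truncating each block control. Apply Lemma \ref{lF} to the auxiliary systems before and after truncation. By (\ref{cond}), the relations (\ref{un}) remain true. So we may assume that $|v_n|^2$ is UI.

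The forces $B(\xi_n,u_n)$ are UI by Lemma \ref{lB}(ii). Hence $\Phi_{u_n}(\xi_n)\to f$ by Lemma \ref{lG}(ii). Since $\xi_n\to f$ uniformly, Lemma \ref{lS}(i) gives $f^{u_n}\to f$ in $\mathscr E$.

\textbf{Step 4.} For large $n$, the mean of $\int|v_n|^2dt$ is at most $M_0=C(1+I(f))$. By independence, its variance is at most $T|\pi_n|\sup|v_n|^4\to0$. Let $v_n^\flat$ be $v_n$, set to zero once $\int_0^t|v_n|^2ds$ reaches $M_0+1$. Then $\PP(v_n^\flat\ne v_n)\to0$.

For $\tau>0$, define the control and the solution of (\ref{ctrl}) recursively by
\[\phi_n(t)=\Lambda\big(X_n(k\tau),Y_n(k\tau)\big)v_n^\flat(t),\qquad k\tau\le t<(k+1)\tau.\]
Then $\phi_n\in\mathcal A_M$ with $M=C(M_0+1)$, and $|\phi_n|\le C|v_n|$.

For fixed $n$, these controls are bounded uniformly in $\tau$. By Girsanov's theorem, the laws of $(X_n,Y_n)$ have densities with respect to the uncontrolled law that are bounded in $L^2$, uniformly in $\tau$. Their oscillation over intervals of length $\tau$ therefore tends to $0$ in probability as $\tau\to0$. So we can choose $\tau=\tau_n$ such that $v_n-\Lambda(X_n,Y_n)^{-1}\phi_n\to0$ in measure.

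Apply Proposition \ref{pA} with these $\pi_n$ and $v_n$. The step control there is our deterministic $u_n$. Hence $d(X_n,f^{u_n})\to0$, and so $X_n\to f$ in probability.

Finally, apply Lemma \ref{lF}(ii) with the auxiliary system of $(\xi_n,v_n)$ as the first system and the controlled system as the second. The squared reduced control of the latter is at most $C|v_n|^2$, hence UI. By (\ref{cond}) and (\ref{un}),
\[\limsup_n\E\,\frac12\int|\phi_n|^2dt\le\limsup_n\int c(\xi_n,u_n)dt\le I(f).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions on $\Ham$ are contained in Lemma \ref{lH}. By (\ref{rep}) and Proposition \ref{pU}, the lower limit in (\ref{laplace}) is at least $\inf(h+I)$. Proposition \ref{pL} applies to every sequence $\epsilon_n\to0$. With (\ref{rep}), it shows that the upper limit is at most $h(f)+I(f)$ for every $f$. This proves (\ref{laplace}).

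It remains to show that $I$ is good. It is lower semicontinuous by Lemma \ref{lC}(b). Let $I(f_k)\le N$ for all $k$. By Proposition \ref{pL} there are $\epsilon_k\le1/k$ and $\phi_k\in\mathcal A_M$, with $M$ depending only on $N$, such that
\[\PP\big(d(X^{\epsilon_k,\phi_k},f_k)\le1/k\big)\ge1/2.\]
By Proposition \ref{pT} there is a compact set $\mathcal K$ with $\PP(X^{\epsilon_k,\phi_k}\in\mathcal K)\ge3/4$ for all $k$. Hence $d(f_k,\mathcal K)\le1/k$, and $(f_k)$ has a convergent subsequence. So the level sets of $I$ are compact, and (\ref{laplace}) gives the LDP.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} A. Budhiraja, P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, \emph{Probab. Math. Statist.} 20 (2000), 39--61.
\bibitem{BDG} A. Budhiraja, P. Dupuis, A. Ganguly, Large deviations for small noise diffusions in a fast Markovian environment, \emph{Electron. J. Probab.} 23 (2018); arXiv:1705.02948.
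\bibitem{CM} I. Chueshov, A. Millet, Stochastic 2D hydrodynamical type systems: well posedness and large deviations, \emph{Appl. Math. Optim.} 61 (2010), 379--420.
\bibitem{DE} P. Dupuis, R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.
\bibitem{Fr} M. I. Freidlin, The averaging principle and theorems on large deviations, \emph{Russian Math. Surveys} 33 (1978), 117--176.
\bibitem{HLL} W. Hong, S. Li, W. Liu, Freidlin--Wentzell type large deviation principle for multi-scale locally monotone SPDEs, \emph{SIAM J. Math. Anal.} 53 (2021), 6517--6561.
\bibitem{HLY} W. Hong, W. Liu, L. Yang, Large deviation principle for multi-scale fully local monotone stochastic dynamical systems with multiplicative noise, arXiv:2402.18108.
\bibitem{HSS} W. Hu, M. Salins, K. Spiliopoulos, Large deviations and averaging for systems of slow-fast stochastic reaction-diffusion equations, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 7 (2019), 808--874.
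\bibitem{KP} M. I. Kadec, A. Pe\l czy\'nski, Bases, lacunary sequences and complemented subspaces in the spaces $L_p$, \emph{Studia Math.} 21 (1962), 161--176.
\bibitem{K} R. Z. Khasminskii, On an averaging principle for It\^o stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.
\bibitem{LR} W. Liu, M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.
\bibitem{LRSX} W. Liu, M. R\"ockner, X. Sun, Y. Xie, Strong averaging principle for slow-fast stochastic partial differential equations with locally monotone coefficients, \emph{Appl. Math. Optim.} 87 (2023); arXiv:1907.03260.
\bibitem{Pu} A. A. Puhalskii, On large deviations of coupled diffusions with time scale separation, \emph{Ann. Probab.} 44 (2016), 3111--3186.
\bibitem{RSZ} M. R\"ockner, S. Shang, T. Zhang, Well-posedness of stochastic partial differential equations with fully local monotone coefficients, \emph{Math. Ann.} 390 (2024).
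\bibitem{Sp} K. Spiliopoulos, Large deviations and importance sampling for systems of slow-fast motion, \emph{Appl. Math. Optim.} 67 (2013), 123--161.
\bibitem{SWXY} X. Sun, R. Wang, L. Xu, X. Yang, Large deviation for two-time-scale stochastic Burgers equation, \emph{Stoch. Dyn.} 21 (2021), 2150023.
\bibitem{Ve} A. Yu. Veretennikov, On large deviations for SDEs with small diffusion and averaging, \emph{Stochastic Process. Appl.} 89 (2000), 69--79.
\bibitem{WRD} W. Wang, A. J. Roberts, J. Duan, Large deviations for slow-fast stochastic partial differential equations, arXiv:1001.4826.
\end{thebibliography}
\end{document}
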